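\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\allowdisplaybreaks[2]

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}
  {\z@}{-.9\baselineskip}{.35\baselineskip}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ii}{\sqrt{-1}}
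\newcommand{\dd}{\mathrm d}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}{\mathbf s}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Berry--Esseen Bounds and Rough Tests for Common Zeros]{Berry--Esseen Bounds and Rough Test Forms\\ for Common Zeros of Gaussian Holomorphic Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive Hermitian line bundle over a compact K\"ahler manifold of complex dimension $m$. We study the integral of a test form $\varphi$ over the common zeros of $k\le m$ independent standard Gaussian sections of $L^N$ as $N\to\infty$. For $m\ge2$, the central limit theorem holds for every bounded measurable $\varphi$ with $\partial\bar\partial\varphi\ne0$. More precisely, for $2\le q\le\infty$ it holds for all $\varphi\in L^q$ with $\partial\bar\partial\varphi\ne0$ if and only if $2m/q\le m-2$. We prove Berry--Esseen bounds of order $N^{-m/2}$ for smooth tests and $N^{1/4-m/2}$ for weighted volumes in sets of finite perimeter, in every codimension and under finite-point conditioning. The second rate is optimal for zero counts. For $k<m$, both follow from one bound valid for all bounded tests. An explicit heat-kernel series gives the variance asymptotics uniformly over all $L^2$ tests. We also obtain a closed formula for the Shiffman--Zelditch form $B_{m,k}$, which proves their conjecture that it is positive definite.
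\end{abstract}

\maketitle

\section{Introduction}

Guo~\cite{Guo} recently proved central limit theorems for the common zeros of independent Gaussian holomorphic sections in every codimension, answering two questions of Shiffman and Zelditch~\cite{SZ2}. These theorems concern $\mathscr C^3$ test forms and weighted domains with piecewise $\mathscr C^2$ boundary, and they give no rate of convergence. We remove the regularity assumptions and prove Berry--Esseen bounds. In complex dimension at least two, every bounded measurable test gives a statistic that is either constant or asymptotically normal. For the number of common zeros in a set of finite perimeter, we find the exact order of the distance to the normal law. We also settle the positivity conjecture of~\cite{SZ2}.

Throughout, $M$ is a compact connected complex manifold of dimension $m$, and $(L,h)\to M$ is a holomorphic line bundle with a smooth positive metric. Put $\omega=\pi c_1(L,h)$ and $\dd V=\omega^m/m!$, and let $\Delta\ge0$ be the Hodge Laplacian. The metric $h^{\otimes N}$ and the volume $\dd V$ define an inner product on $H^0(M,L^N)$, and hence a standard complex Gaussian law. Fix $1\le k\le m$, and let $Z$ be the common-zero set of $k$ independent sections with this law.

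A \emph{test} is a real $(m-k,m-k)$-form $\varphi$ with Borel coefficients in $L^2$. We write
\[
 X_N^\varphi:=\int_Z\varphi,\qquad \eta:=\ii\,\partial\bar\partial\varphi,
\]
where $\eta$ is understood as a current. For large $N$, the volume of $Z$ is deterministic and $\E[Z]$ is a smooth form. Thus $\E|X_N^\varphi|^2\le C_N\|\varphi\|_{L^2}^2$ by Cauchy--Schwarz, and $X_N^\varphi$ is well defined. It is almost surely constant when $\eta=0$. For a random variable $X$ of positive finite variance, set
\[
 \dK(X):=\sup_{x\in\mathbb R}\Bigl|\mathbb P\Bigl(\frac{X-\E X}{\sqrt{\Var X}}\le x\Bigr)-\Phi(x)\Bigr|,
\]
where $\Phi$ is the standard normal distribution function. A sequence $X_N$ \emph{satisfies the CLT} if $\dK(X_N)\to0$.

As in~\cite{SZZ,Guo}, we also condition all $k$ sections to vanish on a fixed finite set $\cP\subset M$, possibly empty. The sections are then standard Gaussian in the subspace of sections vanishing on $\cP$. For bounded $\varphi$, we denote the resulting statistic by $X_{N,\cP}^\varphi$. The results to be improved are the following.

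\begin{thm}[\cite{SZ2,Guo}]\label{thm:known}
Let $\varphi$ be a $\mathscr C^3$ test with $\eta\ne0$. Then
\[
 N^{m+2-2k}\Var X_{N,\cP}^\varphi\longrightarrow\int_MB_{m,k}(\eta,\eta)\,\dd V>0
\]
for a universal Hermitian form $B_{m,k}$, and $X_{N,\cP}^\varphi$ satisfies the CLT. The CLT also holds for $\varphi=f\chi_U\omega^{m-k}/(m-k)!$ when $U$ is a domain with $\mathscr C^2$ boundary, $f\in\mathscr C^3$ and $f|_{\partial U}\not\equiv0$.
\end{thm}

The unconditioned variance limit, and the unconditioned smooth CLT for $k=1$, are due to Shiffman and Zelditch. They conjectured that $B_{m,k}$ is pointwise positive definite~\cite[Section~1]{SZ2}, having verified this for $k=1$. The remaining assertions are \cite[Main Theorems~1 and~2]{Guo}.

Our first theorem describes the variance of all tests at once. For $n\ge1$ and $0\le t\le k-1$, let
\[
 c_{n,t}:=\binom{n-1}{t}\binom{n+k-1-t}{k-1-t},\qquad
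 \beta_{n,t}:=\frac{\pi^{m-2k}(t!)^2}{4n^{m+2}}\,c_{n,t}.
\]
Norms of forms are those induced by the Riemannian metric.

\begin{maintheorem}\label{main:var}
\leavevmode
\begin{enumerate}
\item As $N\to\infty$, uniformly over all tests $\varphi$,
\begin{equation}\label{eq:heat}
 \Var X_N^\varphi=(1+o(1))\,N^{2k-m-2}\sum_{t=0}^{k-1}\sum_{n=1}^\infty\beta_{n,t}
 \bigl\|\omega^{k-1-t}\wedge e^{-\Delta/(8nN)}\eta\bigr\|_{L^2}^2.
\end{equation}
For large $N$, with constants independent of $\varphi$,
\begin{equation}\label{eq:twosided}
 \Var X_N^\varphi\asymp N^{2k-m-2}\bigl\|(1+\Delta/N)^{-(m-k+2)/2}\eta\bigr\|_{L^2}^2.
\end{equation}
\item The Shiffman--Zelditch form is
\[
 B_{m,k}(\alpha,\alpha)=\sum_{t=0}^{k-1}\Bigl(\sum_{n=1}^\infty\beta_{n,t}\Bigr)|\omega^{k-1-t}\wedge\alpha|^2.
\]
In particular, it is positive definite for all $1\le k\le m$.
\end{enumerate}
\end{maintheorem}

For example,
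\[
 B_{m,2}(\alpha,\alpha)=\frac{\pi^{m-4}}4\Bigl[\bigl(\zeta(m+1)+\zeta(m+2)\bigr)|\omega\wedge\alpha|^2
 +\bigl(\zeta(m+1)-\zeta(m+2)\bigr)|\alpha|^2\Bigr].
\]

\paragraph{Rates of convergence}
The next two classes contain the classes of the same names in~\cite{Guo}.

\begin{defi}\label{def:tests}
A test $\varphi$ is of type (S) if both $\varphi$ and $\eta$ are bounded and $\eta\ne0$. It is of type (D) if $\varphi=f\chi_U\omega^{m-k}/(m-k)!$, where $U$ is a Borel set of finite perimeter, $f$ is Lipschitz, and $f(x_0)\ne0$ at some point $x_0$ whose neighbourhoods all meet both $U$ and $M\setminus U$ in positive volume.
\end{defi}

\begin{maintheorem}\label{main:BE}
Fix a finite set $\cP\subset M$, possibly empty.
\begin{enumerate}
\item For $1\le k\le m$ and a fixed test of type \textup{(S)} or \textup{(D)}, we have $\Var X_{N,\cP}^\varphi/\Var X_N^\varphi\to1$ and
\[
 \dK(X_{N,\cP}^\varphi)=\begin{cases}O(N^{-m/2}),&\textup{(S)},\\ O(N^{1/4-m/2}),&\textup{(D)}.\end{cases}
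\]
\item If $k<m$, there are $C,N_0$, depending only on $(M,L,h)$ and $\cP$, such that
\begin{equation}\label{eq:uniformBE}
 \dK(X_{N,\cP}^\varphi)\le\frac{CN^{k-m}\|\varphi\|_{L^\infty}}{\sqrt{\Var X_{N,\cP}^\varphi}}
\end{equation}
for all $N\ge N_0$ and all bounded tests with nonzero variance.
\item If $k=m$ and $\varphi=\chi_U$ is of type \textup{(D)}, then $\dK(X_{N,\cP}^\varphi)\asymp N^{1/4-m/2}$.
\end{enumerate}
\end{maintheorem}

\paragraph{Tests without regularity}
In the unconditioned ensemble, we determine exactly which Lebesgue spaces of tests obey the CLT.

\begin{maintheorem}\label{main:CLT}
Let $1\le k\le m$.
\begin{enumerate}
\item Let $2\le q\le\infty$. The CLT holds for $X_N^\varphi$ for every test $\varphi\in L^q$ with $\partial\bar\partial\varphi\ne0$ if and only if $2m/q\le m-2$. In particular, it holds for all bounded tests with $\partial\bar\partial\varphi\ne0$ if and only if $m\ge2$.
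\item Let $\varphi_N$ be nonzero bounded tests with $N^{2m-2k}\Var X_N^{\varphi_N}/\|\varphi_N\|_{L^\infty}^2\to\infty$. Then $X_N^{\varphi_N}$ satisfies the CLT.
\item For every Borel set $U$ with $0<\vol U<\vol M$, the $(2m-2k)$-dimensional volume of $Z\cap U$ satisfies the CLT. If $k=m$ and $U_N$ is any sequence of such sets, then $\#(Z\cap U_N)$ satisfies the CLT if and only if its variance tends to infinity.
\end{enumerate}
\end{maintheorem}

We do not know whether \eqref{eq:uniformBE} holds for all bounded tests when $k=m$. In that case we prove the corresponding bound for every cumulant (Proposition~\ref{prop:cumulants}), which gives the CLT but not this rate. Optimality of the rates is proved only for counts.

\paragraph{Proof strategy}
The covariance currents of the Wiener chaoses of a divisor obey a product rule (Lemma~\ref{lem:product}). It reduces the variance to a single series whose terms can be compared with heat kernels, and it identifies the standard deviation with a negative Sobolev norm of $\eta$.

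The K\"ahler identities then split the statistic into local functionals on balls of radius comparable to $N^{-1/2}$. The squares of their local Sobolev norms have sum at most a constant times the variance. The main estimate bounds a higher moment of each functional by a power \emph{larger than two} of its local norm. For $k<m$ it comes from a smoothing property of integration over $Z$ (Lemma~\ref{lem:gain}). The surplus in the exponent can be exchanged for spatial decay, so Stein's method applies with no logarithmic loss. For $k=m$, an arbitrarily small motion of the zeros can change a Borel statistic, and for general tests we use cumulants instead.

\paragraph{Related results}
The first CLTs for smooth statistics of Gaussian analytic zeros are due to Sodin and Tsirelson~\cite{ST}. For the planar Gaussian entire function, Nazarov and Sodin~\cite{NS1} found an exact variance formula, of which \eqref{eq:heat} is a curved, higher-dimensional version. They also gave bounded tests with non-Gaussian fluctuations. In~\cite{NS2} they proved the planar CLT for bounded tests whose variance grows like a positive power of the dilation. Main Theorem~\ref{main:CLT}(ii) needs no growth rate, which is essential for part~(i) when $m=2$. For counts in determinantal processes, the analogous criterion is due to Costin and Lebowitz~\cite{CL} and Soshnikov~\cite{So}. Cumulants for nondegenerate real fields are studied in~\cite{AGLS}, and rates for other models in one variable in~\cite{HSW,WLL,ZG}.

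Several of our tools are borrowed. The separation of high and low frequencies appears in~\cite{NS1}, and divided differences and the passage from clustering to cumulants appear in~\cite{NS2}. Localizing the Gaussian input is close to Tsirelson's method in~\cite{Ts}. The mass recursion in Lemma~\ref{lem:mass}, the telescoping in Lemma~\ref{lem:stable} and the coupling used for conditioning follow \cite[Section~8]{Guo}. Lemma~\ref{lem:stein} is a variant of the bounds of Chatterjee~\cite{Ch} and Lachi\`eze-Rey and Peccati~\cite{LP}, proved with the monotonicity argument of Shao and Zhang~\cite{ShZ}.

\paragraph{Organization}
Section~\ref{sec:prelim} collects kernel and Kac--Rice estimates. Section~\ref{sec:var} proves Main Theorem~\ref{main:var}. The local functionals are studied in Section~\ref{sec:local} and used in Section~\ref{sec:BE} to prove Main Theorem~\ref{main:BE}. Section~\ref{sec:cum} bounds cumulants in full codimension, and Section~\ref{sec:CLT} proves Main Theorem~\ref{main:CLT}.

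\section{Kernel estimates at the correlation scale}\label{sec:prelim}

\subsection{The rescaled manifold}
In Sections~\ref{sec:prelim}--\ref{sec:cum} we replace $\omega$ by $N\omega$ and keep the name $\omega$. The distance $d$, the volume, all norms and $\Delta$ refer to this metric unless stated otherwise. Volumes are thereby multiplied by $N^m$, and pointwise norms of $(j,j)$-forms by $N^{-j}$. We multiply the sections by $N^{-m/2}$, so that they remain standard Gaussian. This rescaling removes every explicit $N$ from the right sides of \eqref{eq:heat}--\eqref{eq:uniformBE}.

Constants $c,C>0$, including those in exponents, may depend on $(M,L,h)$, on $\cP$, and on the exponents, radii and orders in a statement. They do not depend on $N$ or on base points. We take $N$ large in terms of the same data. The letter $A$ denotes an arbitrarily large exponent, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. Put $\bar d=\min(d,1)$ and $\varrho(z)=\bar d(z,\cP)$, with $d(z,\varnothing)=\infty$.

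The rescaled manifolds have uniformly bounded geometry, and $\vol B(x,r)\le Cr^{2m}$. Fix a maximal $1$-separated set $\mathcal A\subset M$ and put $B_a=B(a,3)$ for $a\in\mathcal A$. Fix also a Borel partition $(V_a)$ of $M$ and a partition of unity $(\chi_a)$ with uniformly bounded derivatives, such that $V_a$ and $\operatorname{supp}\chi_a$ lie in $B(a,2)$. Set $\|\alpha\|_{H^l}=\|(1+\Delta)^{l/2}\alpha\|_{L^2}$. For forms supported in $B_a$, this norm is uniformly equivalent to the Euclidean Sobolev norm in normal coordinates. Moreover,
\begin{equation}\label{eq:locH}
 \sum_a\|\chi_a\alpha\|_{H^l}^2\le C\|\alpha\|_{H^l}^2.
\end{equation}
These standard facts follow from interior elliptic estimates for even $l\ge0$, and from duality and interpolation for other $l$.

Write $D=\ii\,\partial\bar\partial$. By the K\"ahler identities, $\Delta$ commutes with $D$, $D^*$ and $\omega\wedge\cdot$, and
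\begin{equation}\label{eq:kahler}
 4DD^*D=\Delta^2D,\qquad 4D^*D=\Delta^2\ \text{ on functions}.
\end{equation}

\subsection{The Bergman kernel and two couplings}
Let $\Pi(z,w)$ be the Bergman kernel of $L^N$ and $K(z,w)$ its coefficient in holomorphic frames. We use two known estimates \cite[Theorem~2.4]{SZ1}. First,
\begin{equation}\label{eq:decay}
 |\Pi(z,w)|\le C(1+d(z,w))^{-A}.
\end{equation}
Second, each point has holomorphic normal coordinates and a preferred frame $e$ of $L^N$ in which
\begin{equation}\label{eq:BF}
 |e(u)|^2\longrightarrow e^{-|u|^2},\qquad K(u,v)\longrightarrow\pi^{-m}e^{u\cdot\bar v}
 \quad\text{in }\mathscr C^\infty_{\mathrm{loc}},
\end{equation}
uniformly in the centre. We always use such coordinates and frames. By Cauchy's inequalities, all derivatives of $K$ in frames centred near $z$ and $w$ also obey \eqref{eq:decay}. Likewise, a Gaussian holomorphic function with bounded variance on a ball has $\mathscr C^l$ norms with bounded moments on smaller balls. This persists when the function is conditioned to vanish at given points, since conditioning decreases variances.

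The mean divisor current $\mathcal C=(2\pi)^{-1}D\log K(z,z)$ has bounded derivatives, and $\E[Z]=\mathcal C^k$ in the unconditioned ensemble \cite[Proposition~2.2]{SZ1}. The squared correlation
\[
 \tau(z,w):=\frac{|K(z,w)|^2}{K(z,z)K(w,w)}
\]
is smooth on $M^2$, and it satisfies
\begin{equation}\label{eq:gap}
 1-\tau\ge c\bar d^{\,2},\qquad|\nabla\tau|\le Cd,\qquad|\nabla^l\tau|\le C(1+d)^{-A}.
\end{equation}
Indeed, $1-\tau$ vanishes to second order on the diagonal, $\tau\to e^{-|u-v|^2}$ in $\mathscr C^\infty_{\mathrm{loc}}$, and \eqref{eq:decay} covers large distances.

Let $\Pi^\cP$ be the projection onto the sections vanishing on $\cP$. The Gram matrix of the reproducing kernels at $\cP$ has diagonal entries tending to $\pi^{-m}$ and other entries $O(N^{-A})$. Since $M$ has diameter $O(\sqrt N)$, it follows that
\[
 |(\Pi-\Pi^\cP)(z,w)|\le C\sum_{p\in\cP}(1+d(z,p))^{-A}(1+d(w,p))^{-A}.
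\]
So $\Pi^\cP$ satisfies \eqref{eq:decay} as well. If $s$ is unconditioned, then $s^\cP=\Pi^\cP s$ has the conditional law, and
\begin{equation}\label{eq:couple}
 \|s(z)-s^\cP(z)\|_2\le C(1+d(z,\cP))^{-A}.
\end{equation}
We can also realize $s^\cP$ as a sum of independent Gaussian sections $\xi_a$ with covariance operators $\Pi^\cP\chi_{V_a}\Pi^\cP$:
\begin{equation}\label{eq:noise}
 s^\cP=\sum_{a\in\mathcal A}\xi_a,\qquad
 \|\xi_a(z)\|_2^2=\int_{V_a}|\Pi^\cP(z,w)|^2\,\dd V(w)\le C(1+d(z,a))^{-A}.
\end{equation}

\subsection{Kac--Rice densities}
The following bound controls all the denominators that we shall meet.

\begin{lem}\label{lem:gram}
The covariance matrix $\Sigma$ of $s^\cP(z_1),\dots,s^\cP(z_r)$, in unit frames, satisfies
\[
 \det\Sigma\ge c\prod_i\varrho(z_i)^2\prod_{i<j}\bar d(z_i,z_j)^2.
\]
\end{lem}

\begin{proof}
The determinant is a product of successive conditional variances. The variance of $s(x)$ given $s(y_1),\dots,s(y_n)$ is the supremum of $|S(x)|^2$ over sections $S$ of unit norm vanishing at $y_1,\dots,y_n$. It suffices to bound this below by $c\prod_i\bar d(x,y_i)^2$.

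Write $N=N_1+\dots+N_n$ with $N_i\ge N/(2n)$. By \eqref{eq:gap} for $L^{N_i}$, there is a section $S_i$ of $L^{N_i}$ with unit $L^2$ norm, $S_i(y_i)=0$ and $|S_i(x)|\ge c\bar d(x,y_i)$. By \eqref{eq:decay}, $\sup|S_i|\le C$. Hence $S_1\otimes\dots\otimes S_n$ has bounded $L^2$ norm and gives the bound.
\end{proof}

In particular, $c\varrho^2\le\E|s^\cP|^2\le C$. The base locus is therefore $\cP$, and the differential of $s^\cP$ at each point of $\cP$ is a nondegenerate Gaussian vector. Consequently, any $j\le m$ independent sections, each conditioned or not, almost surely intersect properly. When $k=m$, the prescribed zeros are almost surely simple, so they contribute only a constant to each statistic.

Let $f=(f_1,\dots,f_k)$ be the local coefficients of independent Gaussian sections with a common covariance, not necessarily centred. Where $(f(z_1),\dots,f(z_r))$ has a density $p_z$, the Kac--Rice formula (see \cite{BSZ} and \cite[Chapter~6]{AW}) identifies $\E\bigl[[Z]^{\boxtimes r}\bigr]$ with the smooth form
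\begin{equation}\label{eq:KR}
 p_z(0)\,\E\Bigl[\bigwedge_{i=1}^r\bigwedge_{j=1}^k\frac{\ii}2\,\dd f_j(z_i)\wedge\dd\overline{f_j(z_i)}\Bigm|f(z_1)=\dots=f(z_r)=0\Bigr].
\end{equation}
Here $\boxtimes$ denotes the exterior product over the factors of $M^r$. Let $\Sigma$ be the covariance matrix of $(f_1(z_i))_i$. In the centred case, Gaussian regression shows that the coefficients of \eqref{eq:KR} are polynomials in $1/\det\Sigma$ and the covariances of the values and first derivatives. In general these polynomials also involve the means, and they are multiplied by $\prod_j\exp(-\langle\Sigma^{-1}b_j,b_j\rangle)$, where $b_j=(\E f_j(z_i))_i$.

\begin{lem}\label{lem:intensity}
On $M\setminus\cP$, the mean of $[Z]\wedge\omega^{m-k}$ in the conditional ensemble is at most $C\varrho^{2-2m}\dd V$. If $k=m$ and $\cP=\varnothing$, pairs of distinct zeros have intensity at most $C\bar d(z,w)^{2-2m}$.
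\end{lem}

\begin{proof}
By Lemma~\ref{lem:gram}, $p_z(0)$ is at most $C\varrho^{-2k}$ in the first case and $C\bar d^{-2m}$ in the second. The conditional expectation in \eqref{eq:KR} is bounded, which suffices for $k<m$. If $k=m$ and $f$ vanishes at $z$ and at a point at distance $t\le1$ from $z$, then $|\det\dd f(z)|\le Ct\|f\|_{\mathscr C^2}^m$. This supplies the missing factor $t^2$.
\end{proof}

\section{The variance and the Shiffman--Zelditch form}\label{sec:var}

In this section the ensemble is unconditioned. On $M^2$, let subscripts indicate the factor on which an operator acts, and put
\[
 \mathscr D=D_1D_2,\qquad\mathsf M=\mathcal C\boxtimes\mathcal C,\qquad
 Q_n=\frac{\tau^n}{4\pi^2n^2},\qquad Q=\sum_{n\ge1}Q_n.
\]
We omit wedge signs where no confusion can arise. Shiffman and Zelditch \cite[Sections~3.2--3.3]{SZ2} proved that, for large $N$ and smooth $\varphi$,
\begin{equation}\label{eq:SZ}
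 \Var X_N^\varphi=\sum_{j=1}^k\binom kj\int_{M^2}Q\,(\mathscr DQ)^{j-1}\,\mathsf M^{k-j}\wedge\eta\boxtimes\eta.
\end{equation}
The integrands are defined pointwise off the diagonal and are integrable.

The \emph{flat model} is $\mathbb C^m$ with its Euclidean form $\omega$, with $\tau=e^{-|z-w|^2}$ and $\mathcal C=\omega/\pi$. By its construction in \cite[Section~3.3]{SZ2}, $B_{m,k}(\alpha,\alpha)\,\dd V(z)$ is the right side of \eqref{eq:SZ} in the flat model, with a constant real form $\alpha$ in place of $\eta$ and integration in $w$ only.

\subsection{A product rule}
On $\{\tau>0\}$, define
\[
 \mathsf F=\partial_1\bar\partial_2\log\tau,\qquad
 \mathsf E=-\frac{\mathsf F\wedge\overline{\mathsf F}}{4\pi^2},\qquad\Theta=\mathsf M+\mathsf E.
\]

\begin{lem}\label{lem:product}
On $\{\tau>0\}$, the form $\Theta$ is annihilated by $\partial_1,\bar\partial_1,\partial_2,\bar\partial_2$, and
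\[
 \mathscr DQ_a\wedge\mathscr DQ_b=\Theta\wedge\mathscr DQ_{a+b},\qquad a,b>0.
\]
On the diagonal, $\mathscr DQ_a=\Theta$. For every integer $t\ge0$, the form $\tau^{t+1}\mathsf E^t$ extends smoothly to $M^2$, and it is $O((1+d)^{-A})$ together with each of its derivatives.
\end{lem}

\begin{proof}
Denote $\partial_1,\bar\partial_1,\partial_2,\bar\partial_2$ by $d_1,d_2,d_3,d_4$, so that $\mathscr D=-d_1d_2d_3d_4$. Put $x_i=d_i\log\tau$ and $y_{ij}=d_id_j\log\tau$. Locally,
\[
 \log\tau=\log K(z,w)+\log\overline{K(z,w)}-\log K(z,z)-\log K(w,w).
\]
Each summand is annihilated by two of the $d_i$. Hence $d_ly_{ij}=0$ for all indices. We also read off $y_{13}=y_{24}=0$, $y_{12}y_{34}=-4\pi^2\mathsf M$, $y_{14}=\mathsf F$ and $y_{23}=\overline{\mathsf F}$. Differentiating $e^{a\log\tau}$ four times gives
\[
 \mathscr DQ_a=-\frac{\tau^a}{4\pi^2}\,(a^2I_2+aI_1+I_0),
\]
where
\begin{gather*}
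 I_2=x_1x_2x_3x_4,\qquad I_0=y_{12}y_{34}+y_{14}y_{23}=-4\pi^2\Theta,\\
 I_1=y_{12}x_3x_4+y_{34}x_1x_2+y_{14}x_2x_3+y_{23}x_1x_4.
\end{gather*}
The $x_i$ vanish on the diagonal, which gives the second assertion. They are one-forms, so $I_2^2=I_1I_2=0$ and $I_1^2=2I_0I_2$. Therefore
\[
 (a^2I_2+aI_1+I_0)(b^2I_2+bI_1+I_0)=I_0\bigl((a+b)^2I_2+(a+b)I_1+I_0\bigr),
\]
which is the product rule. Finally, $(\partial_1K\wedge\bar\partial_2K)^2=0$ gives
\[
 K^{t+1}\mathsf F^t=K(\partial_1\bar\partial_2K)^t-t\,\partial_1K\wedge\bar\partial_2K\wedge(\partial_1\bar\partial_2K)^{t-1}.
\]
The last assertion now follows from \eqref{eq:decay}.
\end{proof}

We also need bounds for the powers of $\tau$ that are uniform in $n\ge1$:
\begin{equation}\label{eq:taun}
 |\nabla^l\tau^n|\le Cn^{l/2}(1+\sqrt n\,d)^{-A}.
\end{equation}
For $l=0$ this follows from \eqref{eq:gap}. For $l\ge1$, a term of $\nabla^l\tau^n$ is at most $n^j\tau^{n-j}$ times a product of $j$ derivatives of $\tau$, where $1\le j\le\min(n,l)$. If $j_1$ of these have order one, then $2j-j_1\le l$. By \eqref{eq:gap}, the term is $O(n^jd^{j_1}e^{-cnd^2})$ for $d\le1$ and $O(n^je^{-cn}d^{-A})$ for $d\ge1$. This proves \eqref{eq:taun}.

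\begin{pro}\label{prop:exact}
For large $N$ and smooth $\varphi$,
\[
 \Var X_N^\varphi=\sum_{t=0}^{k-1}\sum_{n>t}c_{n,t}\int_{M^2}Q_n\,\mathsf E^t\,\mathsf M^{k-1-t}\wedge\eta\boxtimes\eta.
\]
\end{pro}

\begin{proof}
By \eqref{eq:taun}, $\sum_n|\mathscr DQ_n|\le Cd^{-2}$, and $d^{2-2j}$ is integrable for $j\le m$. We may thus expand \eqref{eq:SZ} termwise. Let $n=n_1+\dots+n_j$ with all $n_i\ge1$. By Lemma~\ref{lem:product}, $Q_n\Theta^{j-1}$ is smooth on $M^2$, and
\[
 \mathscr D(Q_{n_1}\mathscr DQ_{n_2}\cdots\mathscr DQ_{n_j})=\mathscr D(Q_n\Theta^{j-1})
\]
on the dense set $\{\tau>0\}$, hence everywhere. Since $\eta\boxtimes\eta=\mathscr D(\varphi\boxtimes\varphi)$, Stokes' theorem lets us replace $Q_{n_1}\mathscr DQ_{n_2}\cdots\mathscr DQ_{n_j}$ by $Q_n\Theta^{j-1}$ in the integral. There are $\binom{n-1}{j-1}$ tuples with sum $n$. Now expand $\Theta^{j-1}$ and use Vandermonde's identity:
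\begin{equation}\label{eq:vand}
 \sum_j\binom kj\binom{n-1}{j-1}\binom{j-1}t
 =\binom{n-1}t\sum_j\binom k{k-j}\binom{n-1-t}{j-1-t}=c_{n,t}.
\end{equation}
This gives the stated coefficients.
\end{proof}

\subsection{Comparison with the heat kernel}
In the flat model, the forms $e_{ab}=\frac{\ii}2\dd z_a\wedge\dd\bar z_b$ are orthonormal, and $\mathsf E=\pi^{-2}\sum e_{ab}\boxtimes\overline{e_{ab}}$. Hence $\mathsf E^t=\pi^{-2t}(t!)^2\sum e\boxtimes\bar e$, summed over an orthonormal basis of $(t,t)$-forms. For real $(m-k+1,m-k+1)$-forms $\alpha,\alpha'$, it follows that
\begin{equation}\label{eq:flat}
 \mathsf E^t\mathsf M^{k-1-t}\wedge\alpha\boxtimes\alpha'
 =\frac{(t!)^2}{\pi^{2k-2}}\bigl\langle\omega^{k-1-t}\alpha(z),\omega^{k-1-t}\alpha'(w)\bigr\rangle\,\dd V\boxtimes\dd V.
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{main:var}]
We begin with (ii). In the flat model, $\Theta$ has constant coefficients and $Q_a$ is a Gaussian function of $z-w$. Convolution gives $Q_a*Q_b=(\int Q_{a+b})\,Q_{ab/(a+b)}$. Apply $\mathscr D$ and evaluate on the diagonal. By Lemma~\ref{lem:product},
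\[
 \int Q_a\,\mathscr DQ_b=\Theta\int Q_{a+b},
\]
where the integrals are taken coefficientwise in $w$. Together with the product rule, this shows that $Q(\mathscr DQ)^{j-1}$ has coefficientwise integral $\sum_n\binom{n-1}{j-1}\Theta^{j-1}\int Q_n$. Termwise integration is justified as before. Since $\int Q_n=\pi^{m-2}/(4n^{m+2})$, equations \eqref{eq:vand} and \eqref{eq:flat} give the formula for $B_{m,k}$. Its term with $t=k-1$ is a positive multiple of $|\alpha|^2$, and the other terms are nonnegative.

For (i), we may take $\varphi$ smooth, provided the estimates are uniform. Indeed, at fixed $N$ both the variance and the series are continuous in $\varphi\in L^2$; for the series this follows from \eqref{eq:spectral} below. For $n>t$, define integral operators $T_{n,t}$ and $H_{n,t}$ by
\begin{align*}
 \langle T_{n,t}\alpha,\alpha'\rangle&=\frac{\pi^{2k-2}}{(t!)^2}\Bigl(\frac n\pi\Bigr)^m\int_{M^2}\tau^n\mathsf E^t\mathsf M^{k-1-t}\wedge\alpha\boxtimes\alpha',\\
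 \langle H_{n,t}\alpha,\alpha'\rangle&=\bigl\langle e^{-\Delta/(4n)}\omega^{k-1-t}\alpha,\omega^{k-1-t}\alpha'\bigr\rangle.
\end{align*}
By Proposition~\ref{prop:exact}, the variance is $\sum\beta_{n,t}\langle T_{n,t}\eta,\eta\rangle$. The rescaled series in \eqref{eq:heat} is $\sum\beta_{n,t}\langle H_{n,t}\eta,\eta\rangle$.

The kernels of both operators have $l$-th derivatives bounded by
\begin{equation}\label{eq:schwartz}
 Cn^{m+l/2}(1+\sqrt n\,d)^{-A}.
\end{equation}
For $T_{n,t}$, write $\tau^n\mathsf E^t=\tau^{n-t-1}\cdot\tau^{t+1}\mathsf E^t$ and use \eqref{eq:taun} and Lemma~\ref{lem:product}. For $H_{n,t}$, use the short-time expansion of the heat kernel with derivatives \cite[Theorem~2.30]{BGV}, at time $1/(4nN)$ in the original metric.

Next divide both kernels by $n^m$ and evaluate their coefficients at $(u/\sqrt n,v/\sqrt n)$ in normal coordinates. We claim that they have the same limit in $\mathscr C^\infty_{\mathrm{loc}}$ as $N\to\infty$, uniformly in $n$ and in the centre. The heat expansion gives the Euclidean limit for $H_{n,t}$, with scalar factor $\pi^{-m}e^{-|u-v|^2}$. The function $\log\tau(u,v)+|u-v|^2$ tends to zero in $\mathscr C^\infty_{\mathrm{loc}}$ and vanishes to second order at the origin. Hence $n\log\tau(u/\sqrt n,v/\sqrt n)\to-|u-v|^2$ in $\mathscr C^\infty_{\mathrm{loc}}$, uniformly in $n$. The coefficients of $\mathsf E$ and $\mathsf M$ tend to their constant flat values, so \eqref{eq:flat} proves the claim.

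Fix $J=m+4$. The kernel of $T_{n,t}-H_{n,t}$ therefore satisfies \eqref{eq:schwartz} for $l\le4J$ and $A=2m+1$, with $C$ replaced by a number $\varepsilon_N\to0$ independent of $n$. Apply $(1+\Delta/n)^J$ to this kernel in both variables and use Schur's test. This yields
\[
 |\langle(T_{n,t}-H_{n,t})\eta,\eta\rangle|\le C\varepsilon_N\|(1+\Delta/n)^{-J}\eta\|_{L^2}^2.
\]
We have $\beta_{n,t}\le Cn^{k-m-3}$, and $\beta_{n,k-1}\ge cn^{k-m-3}$ for $n\ge k$. Also, uniformly in $\lambda\ge0$,
\begin{equation}\label{eq:spectral}
 \sum_{n\ge1}n^{k-m-3}(1+\lambda/n)^{-2J}\asymp(1+\lambda)^{k-m-2}\asymp\sum_{n\ge k}n^{k-m-3}e^{-\lambda/(4n)}.
\end{equation}
By the spectral theorem, the heat series is comparable to $\|\eta\|_{H^{k-m-2}}^2$, and it differs from the variance by at most $C\varepsilon_N\|\eta\|_{H^{k-m-2}}^2$. This proves (i).
\end{proof}

In the rescaled metric, \eqref{eq:twosided} reads
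\begin{equation}\label{eq:varH}
 \Var X_N^\varphi\asymp\|\eta\|_{H^{k-m-2}}^2.
\end{equation}

\subsection{Tests with a jump}
Let $\varphi=g\,\omega^{m-k}/(m-k)!$ for a function $g$. Then $\omega^{k-1}\wedge\eta$ is a nonzero constant multiple of $\Delta g\,\dd V$. With \eqref{eq:kahler}, this gives $\|\eta\|_{H^l}\asymp\|\Delta g\|_{H^l}$. Constants in the next lemma depend on $f$ and $U$.

\begin{lem}\label{lem:jump}
\leavevmode
\begin{enumerate}
\item If $g=f\chi_U$ is as in type \textup{(D)} and $l<1/2$, then $\|\Delta g\|_{H^{l-2}}^2\asymp N^{m-1/2}$.
\item If $U$ is a Borel set with $0<\vol U<\vol M$, then $\|\Delta\chi_U\|_{H^{-2}}^2\ge cN^{m-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nu$ be the spectral measure of $g$ and $p_t$ the heat kernel, both for the original metric. We claim that, for small $t$,
\begin{equation}\label{eq:content}
 \int(1-e^{-t\lambda})\,\dd\nu(\lambda)=\frac12\iint p_t(z,w)|g(z)-g(w)|^2\asymp\sqrt t.
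\end{equation}
The function $g$ is bounded and has bounded variation, so $\int|g(x+y)-g(x)|^2\dd x\le C|y|$ in charts. This gives the upper bound. For the lower bound, choose a coordinate ball $B(x_0,4r)$ on which $|f|\ge c$. There $|g(z)-g(w)|^2\ge c^2|\chi_U(z)-\chi_U(w)|$. The average over $|y|<2r$ of $\int_{B(x_0,r)}|\chi_U(x+y)-\chi_U(x)|\,\dd x$ is positive. Dividing $y$ into $n$ equal steps shows that the corresponding average over $|y|<2r/n$, with $x\in B(x_0,3r)$, is at least $c/n$. Take $n\asymp t^{-1/2}$ to obtain \eqref{eq:content}.

The upper bound implies $\nu[\lambda,\infty)\le C\lambda^{-1/2}$. At $t=1/N$, the complement of $[N/R,RN]$ therefore contributes at most $C(RN)^{-1/2}$ to \eqref{eq:content}. So $\nu[N/R,RN]\ge cN^{-1/2}$ for a large fixed $R$. These two bounds prove (i), because
\[
 \|\Delta g\|_{H^{l-2}}^2=N^m\int(\lambda/N)^2(1+\lambda/N)^{l-2}\,\dd\nu(\lambda).
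\]

(ii) The function $u=e^{-\Delta}\chi_U$ has bounded gradient, and $\|u-\chi_U\|_{L^2}\le2\|\Delta\chi_U\|_{H^{-2}}$. Put $\tilde u=\min(\max(u,\frac14),\frac34)$. As $N\to\infty$, $u$ converges to $\chi_U$ in measure for the original volume. Thus $\tilde u$ has $L^1$ distance at least $cN^m$ from the constants. The $L^1$ Poincar\'e inequality, whose rescaled constant is $O(\sqrt N)$, gives
\[
 cN^{m-1/2}\le\|\nabla\tilde u\|_{L^1}\le C\vol\{\tfrac14<u<\tfrac34\}\le C\|u-\chi_U\|_{L^2}^2.\qedhere
\]
\end{proof}

\section{Local functionals}\label{sec:local}

We introduce two kinds of local functionals, estimate their moments and their response to perturbations, and then decompose a general statistic into them.

\subsection{Masses and moments}

\begin{lem}\label{lem:mass}
Let $\mu=[Z_{s_1,\dots,s_j}]\wedge\omega^{m-j}$ be the trace measure of the common zeros of $j\le m$ independent sections, each conditioned or not. Let $B=B(x,R)$ and $1\le q<\infty$.
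\begin{enumerate}
\item We have $\|\mu(B)\|_q\le C$.
\item If $j<m$ and $u$ is a random function, independent of these sections, with $\|u(z)\|_q\le1/\varrho(z)$ on $B$, then $\|\int_B|u|\,\dd\mu\|_q\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j<m$, Lelong's monotonicity formula \cite[Chapter~III, Section~5]{Dem} gives
\begin{equation}\label{eq:lelong}
 \mu(B(y,r))\le Cr^2\mu(B(y,2)),\qquad0<r\le1.
\end{equation}
Hence $\int_B\varrho^{-1}\dd\mu\le C\mu(B(x,R+3))$. Condition on the sections and apply Minkowski's inequality. This shows that (i), for all radii, implies (ii) for the same $j$.

Assertion (i) is clear for $j=0$. Adding a section $s$ multiplies the current by $(\omega+D\log|s|)/\pi$, by Poincar\'e--Lelong. Testing against a cutoff function bounds the new mass of $B$ by $C\int_{B(x,R+1)}(1+|\log|s||)\,\dd\mu$. Since $c\varrho^2\le\E|s|^2\le C$, we have $\|\log|s(z)|\|_q\le C/\varrho(z)$. So (ii) for $j$ implies (i) for $j+1$.
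\end{proof}

From now on, $\bs=(s_1,\dots,s_k)$ consists of independent sections that are either all conditioned or all unconditioned. For real forms $\psi$ and $\theta$ of bidegrees $(m-k,m-k)$ and $(m-k+1,m-k+1)$, put
\[
 F^\psi(\bs)=\int_{Z\setminus\cP}\psi,\qquad
 G^\theta(\bs)=\frac1\pi\sum_{j=1}^k\int_{Z_{s_1,\dots,s_{j-1}}}\log|s_j|\,\Bigl(\frac\omega\pi\Bigr)^{k-j}\wedge\theta.
\]
The statistic of $\psi$ differs from $F^\psi$ by a constant. For $\psi\in\mathscr C^2$, it also differs from $G^{D\psi}$ by a constant, as one sees by applying Poincar\'e--Lelong to $s_k,\dots,s_1$ in turn.

Let $\psi$ and $\theta$ be supported in $B_a$, and let $1\le q<q'<\infty$. Then
\begin{equation}\label{eq:moments}
 \|G^\theta\|_q\le C\|\theta\|_{L^\infty},\qquad
 \|F^\psi\|_q\le\begin{cases}C\|\psi\|_{L^{q'}}&\text{without conditioning},\\ C\|\psi\|_{L^{(m+1)q'}}&\text{in general}.\end{cases}
\end{equation}
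The first bound is Lemma~\ref{lem:mass}(ii). For the second, H\"older's inequality and Lemma~\ref{lem:mass}(i) give $\|F^\psi\|_q^{q'}\le C\,\E\int_{M\setminus\cP}|\psi|^{q'}\dd\mu$. Then use Lemma~\ref{lem:intensity} and the fact that $\varrho^{2-2m}$ is locally bounded in $L^{1+1/m}$.

We call a form $\psi$ supported in $B_a$ \emph{tame} if $\|\psi\|_{L^q}\le C_q$ for every $q<\infty$. Constants in statements about tame forms may depend on the $C_q$. By \eqref{eq:moments}, all moments of $F^\psi$ are then bounded.

\subsection{Smoothing in positive dimension}
If $k<m$ and $F^\psi$ is not small, then $\psi$ must correlate with $Z$ at many separated places. For a weakly small $\psi$, each place costs a power of its weak norm.

\begin{lem}\label{lem:gain}
Let $k<m$. For every $b>0$ there is $p>4$ such that, in both ensembles and for all tame $\psi$,
\[
 \E|F^\psi|^p\le C\|\psi\|_{H^{-1}}^b.
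\]
\end{lem}

\begin{proof}
Write $F=F^\psi$ and $u=\|\psi\|_{H^{-1}}$. We may assume that $u$ is small. We work in the chart at $a$ and fix an integer $r\ge8mb$.

\smallskip\noindent\emph{Separated configurations.}
For small $\delta>0$, choose a smooth function $0\le\kappa(z_1,\dots,z_r)\le1$, supported in $B(a,4)^r$, with $l$-th derivatives $O(\delta^{-l})$. We require that $\kappa$ vanish unless the $z_i$ are at distance at least $\delta$ from one another and from $\cP$. We also require that $\kappa=1$ on $B_a^r$ when these distances are at least $2\delta$. Let $S$ be the integral of $\kappa$ against the $r$-fold product of the signed measure $[Z]\wedge\psi$.

By \eqref{eq:lelong}, the part of $B_a^r$ where $\kappa\ne1$ has $\mu^{\otimes r}$-measure at most $C\delta^2\mu(B(a,7))^r$. Cauchy--Schwarz gives
\[
 |F^r-S|\le C\delta\Bigl(\mu(B(a,7))\int|\psi|^2\dd\mu\Bigr)^{r/2}.
\]
By Lemma~\ref{lem:mass} and \eqref{eq:moments}, we conclude that
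\begin{equation}\label{eq:FS}
 \|F^r-S\|_q\le C_q\delta\qquad\text{for all }q<\infty.
\end{equation}

\smallskip\noindent\emph{The second moment of $S$.}
We claim that
\begin{equation}\label{eq:S2}
 \E S^2\le C\delta^{-C}u^{r/(2m)}.
\end{equation}
The measure $\mu$ has no atoms, so \eqref{eq:KR} at $2r$ distinct points $(z,w)$ computes $\E S^2$. Let $R(z,w)$ be a coefficient of that form, multiplied by $\kappa(z)\kappa(w)$. Put $t_j=\min_i|w_j-z_i|$. For $I\subset\{1,\dots,r\}$, let $\nabla_I$ consist of one first-order derivative in each $w_j$ with $j\in I$. Then
\begin{equation}\label{eq:R}
 |\nabla_IR|\le C\delta^{-C}\prod_{j=1}^rt_j^{-2k-1}.
\end{equation}
To prove this, note that the pairs $(z_i,w_j)$ at distance less than $\delta/2$ are disjoint. For each such pair, replace $f(w_j)$ in \eqref{eq:KR} by
\[
 \frac{f(w_j)-f(z_i)}{t_j}=\int_0^1\dd f\bigl(z_i+y(w_j-z_i)\bigr)e_j\,\dd y,\qquad e_j=\frac{w_j-z_i}{t_j}.
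\]
This leaves the conditioning unchanged and extracts a factor $t_j^{-2k}$ from the density. The new covariance determinant is at least $c\delta^C$ by Lemma~\ref{lem:gram}. The new covariances are smooth functions of $z$, $w$ and the $e_j$, with bounded derivatives. A derivative in $w_j$ therefore costs at most $C\delta^{-C}t_j^{-1}$, and \eqref{eq:R} follows.

Since $2k+1\le2m-1$, each factor in \eqref{eq:R} is locally bounded in $L^\gamma(\dd w_j)$, where $\gamma=4m/(4m-1)$. Almost every coordinate line misses the singular set, so the pointwise derivatives in \eqref{eq:R} are also weak derivatives. Write each coefficient of $\psi$ as $g-\operatorname{div}\nabla g$ on $\mathbb R^{2m}$. Then $\|g\|_{W^{1,2}}\le Cu$. Moreover $\|g\|_{W^{1,\infty}}\le C$, because the Bessel kernel and its gradient lie in $L^\gamma$ and $\psi$ is bounded in $L^{4m}$. Thus $\|g\|_{W^{1,4m}}\le Cu^{1/(2m)}$. Integrate by parts once in each $w_j$ and use H\"older's inequality. For fixed $z$, the integral in $w$ is at most $C\delta^{-C}u^{r/(2m)}$. Integration against $\prod|\psi(z_i)|$ proves \eqref{eq:S2}.

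\smallskip\noindent\emph{Choice of parameters.}
By \eqref{eq:FS}, \eqref{eq:S2} and Markov's inequality,
\[
 \mathbb P(|F|^r>2\sqrt\delta)\le C_q\delta^{q/2}+C\delta^{-C}u^{r/(2m)}.
\]
Take $\delta=u^\varepsilon$ with $\varepsilon$ small, and then $q$ large. The right side is at most $Cu^{r/(4m)}\le Cu^{2b}$. Since all moments of $F$ are bounded, Cauchy--Schwarz gives $\E|F|^p\le Cu^{\varepsilon p/(2r)}+Cu^b$. Now take $p$ large.
\end{proof}

\subsection{Stability under perturbation}
For the rest of this section and the next, set
\[
 \ell=\begin{cases}k-m,&k<m,\\ 1/4,&k=m.\end{cases}
\]

\begin{lem}\label{lem:stable}
Let $\bs$ and $\bs'$ each follow one of the two ensembles, the same one if $B_a$ meets $\cP$. Suppose that the pairs $(s_j,s_j')$ are independent and that $\|s_j(z)-s_j'(z)\|_2\le\delta$ on $B_a$.
\begin{enumerate}
\item For $\mathscr C^2$ forms supported in $B_a$ and $q<\infty$,
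\[
 \|F^\psi(\bs)-F^\psi(\bs')\|_q\le C\delta^c\|\psi\|_{\mathscr C^2},\qquad
 \|G^\theta(\bs)-G^\theta(\bs')\|_q\le C\delta^c\|\theta\|_{\mathscr C^2}.
\]
\item For tame $\psi$ supported in $B(a,2)$,
\[
 \|F^\psi(\bs)-F^\psi(\bs')\|_4\le C\delta^c(1+\|\psi\|_{H^\ell})^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:moments}, we may assume that $\delta$ is small. We have $|\log x-\log y|^q\le C(|x-y|/\min(x,y))^{1/2}$ for $x,y>0$, and $\E|s_j(z)|^{-1}\le C/\varrho(z)$. Put $\lambda_j=\frac12\log(|s_j|^2+\varepsilon^2)$, where $0<\varepsilon\le1$. Cauchy--Schwarz gives, pointwise on $B_a$,
\begin{equation}\label{eq:logs}
 \|\log|s_j|-\log|s_j'|\|_q\le C\delta^{1/(2q)}/\varrho,\qquad
 \|\log|s_j|-\lambda_j\|_q\le C\varepsilon^{1/(2q)}/\varrho.
\end{equation}
Changing one section at a time, we obtain
\[
 F^\psi(\bs)-F^\psi(\bs')=\frac1\pi\sum_{j=1}^k\int_{Z_{s_1,\dots,s_{j-1},s_{j+1}',\dots,s_k'}}(\log|s_j|-\log|s_j'|)\,D\psi.
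\]
Any prescribed atoms cancel. Lemma~\ref{lem:mass}(ii) proves the first bound in (i), for any number of sections up to $m$.

In the $j$-th terms of $G^\theta(\bs)$ and $G^\theta(\bs')$, replace both logarithms by $\lambda_j$. By \eqref{eq:logs} and Lemma~\ref{lem:mass}(ii), this costs $C(\delta^c+\varepsilon^c)\|\theta\|_{L^\infty}$. The $\mathscr C^2(B_a)$ norm of $\lambda_j$ has $L^q$ norm $O(\varepsilon^{-4})$. Condition on $s_j$ and apply the first bound to the preceding $j-1$ sections. The remaining difference is at most $C\delta^c\varepsilon^{-4}\|\theta\|_{\mathscr C^2}$. Taking for $\varepsilon$ a small power of $\delta$ completes (i).

For (ii), let $\psi_\rho$ be a mollification of $\psi$ at a small scale $\rho$. Then $\|\psi_\rho\|_{\mathscr C^2}\le C\rho^{-C}$, and $\psi-\psi_\rho$ is tame. If $k<m$, then $\|\psi-\psi_\rho\|_{H^{-1}}\le C\rho$, so Lemma~\ref{lem:gain} gives $\|F^{\psi-\psi_\rho}\|_4\le C\rho^c$. If $k=m$, then $\|\psi-\psi_\rho\|_{L^2}\le C\rho^{1/4}\|\psi\|_{H^\ell}$. Interpolation and \eqref{eq:moments} give $\|F^{\psi-\psi_\rho}\|_4\le C(\rho^{1/4}\|\psi\|_{H^\ell})^c$ with $c\le1/2$. Apply (i) to $\psi_\rho$, taking for $\rho$ a small power of $\delta$.
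\end{proof}

\subsection{Decomposition of a statistic}
The following splitting involves $\varphi$ only through $\eta$. It thus retains the cancellation seen in \eqref{eq:varH}.

\begin{pro}\label{prop:decomp}
Let $\varphi$ be a bounded test with $\|\varphi\|_{L^\infty}\le1$ or $\|\eta\|_{L^\infty}\le1$. There are real forms $\psi_a,\theta_a$, supported in $B(a,2)$, such that in either ensemble the statistic of $\varphi$ differs by a constant from
\[
 \sum_{a\in\mathcal A}(F^{\psi_a}+G^{\theta_a}).
\]
The $\psi_a$ are tame, and uniformly bounded if $k=m$. Moreover, $\|\theta_a\|_{\mathscr C^2}\le C$ and
\begin{equation}\label{eq:sumv}
 \sum_a\bigl(\|\psi_a\|_{H^l}+\|\theta_a\|_{\mathscr C^2}\bigr)^2\le C\|\eta\|_{H^{l-2}}^2,\qquad l\ge k-m.
\end{equation}
All constants are independent of $\varphi$.
\end{pro}

\begin{proof}
Let $J=m+4$ and write $(1+\lambda)^J=1+J\lambda+\lambda^2P(\lambda)$, where $P$ is a polynomial of degree $J-2$. Put
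\[
 \psi=4P(\Delta)D^*(1+\Delta)^{-J}\eta,\qquad
 \varphi_1=(1+J\Delta)(1+\Delta)^{-J}\varphi,\qquad\theta=D\varphi_1,
\]
and set $\psi_a=\chi_a\psi$, $\theta_a=\chi_a\theta$. The spectral theorem gives $\|\psi\|_{H^l}\le C\|\eta\|_{H^{l-2}}$ and $\|\theta\|_{H^{m+3}}\le C\|\eta\|_{H^{k-m-2}}$. So \eqref{eq:sumv} follows from \eqref{eq:locH} and Sobolev embedding.

For the local bounds, we check that
\begin{equation}\label{eq:resolvent}
 \sup_a\|(1+\Delta)^{-1}\alpha\|_{W^{j+2,q}(B_a)}\le C\sup_a\|\alpha\|_{W^{j,q}(B_a)},\qquad j\ge0,\quad2\le q<\infty.
\end{equation}
Let $(1+\Delta)u=\alpha$ and $w=e^{-d(a,\cdot)/2}$. Pairing with $w^2u$ gives
\[
 \operatorname{Re}\langle w\alpha,wu\rangle=\|wu\|_{L^2}^2+\|(\dd+\dd^*)(wu)\|_{L^2}^2-\bigl\||\dd w|u\bigr\|_{L^2}^2\ge\tfrac34\|wu\|_{L^2}^2.
\]
By polynomial volume growth, $\|u\|_{L^2(B(a,4))}$ is bounded by the right side of \eqref{eq:resolvent}. Interior $L^q$ estimates then give \eqref{eq:resolvent}.

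If $\|\varphi\|_{L^\infty}\le1$, iteration bounds $(1+\Delta)^{-J}\varphi$ locally in $W^{2J,q}$. Hence $\psi$ is locally bounded in every $L^q$, and $\varphi_1$ is bounded in $\mathscr C^4$. For $k=m$, \eqref{eq:kahler} gives $\psi=\varphi-\varphi_1$, which is bounded. If instead $\|\eta\|_{L^\infty}\le1$, we bound $(1+\Delta)^{-J}\eta$ in the same way. Then $\psi$ is bounded in $\mathscr C^1$ and $\theta$ in $\mathscr C^2$.

Finally, \eqref{eq:kahler} gives $D(\varphi-\psi-\varphi_1)=0$. The heat regularizations of $\varphi-\psi-\varphi_1$ are smooth and $D$-closed, so they have constant statistics. They converge in every $L^q$ with $q<\infty$, so \eqref{eq:moments} shows that $F^{\varphi-\psi-\varphi_1}$ is constant. Since $F^{\varphi_1}-G^\theta$ is also constant, the decomposition follows.
\end{proof}

\section{Berry--Esseen bounds}\label{sec:BE}

\subsection{A resampling inequality}
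Let $\xi=(\xi_a)_{a\in\mathcal A}$ be independent variables and $\xi'$ an independent copy. For a function $H$ of $\xi$, let $\mathsf D_bH$ be $H$ minus its value after $\xi_b$ is replaced by $\xi_b'$.

\begin{lem}\label{lem:stein}
Let $Y=\sum_aY_a$ be nonconstant, where the $Y_a\in L^4$ are functions of $\xi$ satisfying
\begin{equation}\label{eq:steinhyp}
 \|\mathsf D_bY_a\|_4\le w_a(1+d(a,b))^{-4m-2}.
\end{equation}
Then $\dK(Y)\le C(\sum_aw_a^4)^{1/2}/\Var Y$.
\end{lem}

\begin{proof}
Normalize $\E Y=0$ and $\Var Y=1$, and order $\mathcal A$. Put $U_b=\mathsf D_bY$ and $W_b=\E[U_b\mid(\xi_a)_{a\le b},\xi_b']$. Both change sign when $\xi_b$ and $\xi_b'$ are exchanged. Moreover, $\E[W_b\mid\xi]$ is the $b$-th martingale difference of $Y$. Hence
\begin{equation}\label{eq:covid}
 \E[YH]=\frac12\sum_b\E[W_b\,\mathsf D_bH]
\end{equation}
for every square-integrable function $H$ of $\xi$. In particular, $T=\frac12\sum_bU_bW_b$ has mean one. The sum $T'=\sum_bU_b|W_b|$ has mean zero, by the exchange symmetry.

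Fix $x$, and let $g$ be the bounded solution of $g'(y)-yg(y)=1_{\{y\le x\}}-\Phi(x)$. Then $|g'|\le1$, and $yg(y)$ is increasing with modulus at most one \cite[Lemma~2.3]{CGS}. So $h(y)=yg(y)-1_{\{y\le x\}}$ is increasing, $|h|\le2$, and $|g'(y)-g'(y')|\le|h(y)-h(y')|$. It follows that
\[
 |\mathsf D_bg(Y)-g'(Y)U_b|\le U_b\,\mathsf D_bh(Y).
\]
Apply \eqref{eq:covid} to $g(Y)$ and use the exchange symmetry again:
\[
 |\E[g'(Y)-Yg(Y)]|\le\E|1-T|+\frac12\sum_b\E[|W_b|U_b\,\mathsf D_bh(Y)]=\E|1-T|+\E[T'h(Y)].
\]
Thus $\dK(Y)\le\sqrt{\Var T}+2\sqrt{\Var T'}$.

Let $\Gamma_{ab}=(1+d(a,b))^{-2m-1}$. This matrix is bounded on every $\ell^p(\mathcal A)$. We have $\|W_b\|_4\le\|U_b\|_4\le(\Gamma w)_b$. Resampling the pair $(\xi_e,\xi_e')$ changes $U_b$ in $L^4$ by at most
\[
 2\sum_aw_a\min(\Gamma_{ab}^2,\Gamma_{ae}^2)\le2\sum_aw_a\Gamma_{ab}\Gamma_{ae}.
\]
By Jensen's inequality, the same holds for $W_b$. Hence $T$ and $T'$ change in $L^2$ by at most $C(\Gamma(w\cdot\Gamma^2w))_e$, where the dot is the pointwise product. The Efron--Stein inequality bounds both variances by $C\|\Gamma(w\cdot\Gamma^2w)\|_{\ell^2}^2\le C\|w\|_{\ell^4}^4$.
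\end{proof}

\subsection{Application to common zeros}

\begin{pro}\label{prop:BE}
Let $\varphi$ be as in Proposition~\ref{prop:decomp}, and suppose that $\mathcal N=\|\eta\|_{H^{\ell-2}}$ is finite. Let $\sigma$ and $\sigma_\cP$ be the standard deviations of $X_N^\varphi$ and $X_{N,\cP}^\varphi$. Then, with $C$ independent of $\varphi$,
\[
 |\sigma_\cP-\sigma|\le C(1+\mathcal N)^{1/2},\qquad
 \dK(X_{N,\cP}^\varphi)\le C\,\frac{1+\mathcal N}{\sigma_\cP^2}\quad\text{if }\sigma_\cP>0.
\]
\end{pro}

\begin{proof}
Put $Y_a=F^{\psi_a}+G^{\theta_a}$ and $v_a=\|\psi_a\|_{H^\ell}+\|\theta_a\|_{\mathscr C^2}$. Then $\sum v_a^2\le C\mathcal N^2$ by \eqref{eq:sumv}.

\smallskip\noindent\emph{Fourth moments.}
We first show that, in the unconditioned ensemble,
\begin{equation}\label{eq:fourth}
 \|Y_a\|_4\le Cv_a^{1/2+c}\qquad\text{if }v_a\le1.
\end{equation}
For $G^{\theta_a}$ this follows from \eqref{eq:moments}. Suppose that $k<m$. By \eqref{eq:varH} and the smoothness of $\mathcal C^k$, we have $\E|F^{\psi_a}|^2\le Cv_a^2$. Interpolation with $L^2$ gives $\|\psi_a\|_{H^{-1}}\le Cv_a^{1/(m-k)}$. So Lemma~\ref{lem:gain} gives $\E|F^{\psi_a}|^p\le Cv_a^3$ for some $p>4$. By H\"older's inequality,
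\[
 \E|F^{\psi_a}|^4\le Cv_a^{2+2/(p-2)}.
\]
If $k=m$, then $\psi_a$ is bounded and $H^{1/4}\subset L^{p_0}$ for some $p_0>2$. For $4<q'<2p_0$, \eqref{eq:moments} gives $\|F^{\psi_a}\|_4\le C\|\psi_a\|_{L^{q'}}\le Cv_a^{p_0/q'}$. This proves \eqref{eq:fourth}.

\smallskip\noindent\emph{Conditioning.}
Under the coupling \eqref{eq:couple}, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:condY}
 \|Y_a(\bs^\cP)-Y_a(\bs)\|_4\le C(1+v_a)^{1/2}(1+d(a,\cP))^{-A}.
\end{equation}
When $B_a$ meets $\cP$, this follows from \eqref{eq:moments} instead. Summing over $a$ proves the first assertion.

\smallskip\noindent\emph{Resampling.}
Represent the $k$ conditional sections by \eqref{eq:noise}, and let $\xi_a$ now collect their $k$ components with index $a$. Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:DY}
 \|\mathsf D_bY_a\|_4\le C(1+v_a)^{1/2}(1+d(a,b))^{-A}.
\end{equation}
Set $w_a^2=v_a+(1+d(a,\cP))^{-2m}$. If $v_a\ge1$, then \eqref{eq:DY} implies \eqref{eq:steinhyp} up to a constant. If $v_a\le1$, then \eqref{eq:fourth} and \eqref{eq:condY} also give $\|\mathsf D_bY_a\|_4\le Cw_a^{1+2c}$. Take the geometric mean of this bound and \eqref{eq:DY}, with weight $1/(1+2c)$ on the former. Since $A$ is arbitrary, we again obtain \eqref{eq:steinhyp} up to a constant. Finally, $\sum w_a^4\le C(1+\mathcal N^2)$, and Lemma~\ref{lem:stein} applies.
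\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:BE}]
Multiplying $\varphi$ by a positive number does not change $\dK$. Whenever $\mathcal N\le C\sigma$, Proposition~\ref{prop:BE} gives $1+\sigma\asymp1+\sigma_\cP$, and hence $\dK\le C/\sigma_\cP$; this bound is trivial if $\sigma_\cP\le1$. If also $\sigma\to\infty$, then $\sigma_\cP/\sigma\to1$.

For (ii), normalize $\|\varphi\|_{L^\infty}=1$ in the rescaled metric. Then $\mathcal N\asymp\sigma$ by \eqref{eq:varH}, and undoing the scaling gives \eqref{eq:uniformBE}.

For type (S), normalize $\|\eta\|_{L^\infty}=1$. Then $\mathcal N\le\|\eta\|_{L^2}\le CN^{m/2}$, and $\sigma\asymp N^{m/2}$ by \eqref{eq:twosided}. For type (D), normalize $\|\varphi\|_{L^\infty}=1$. Then Lemma~\ref{lem:jump}(i) and \eqref{eq:varH} give $\mathcal N\asymp\sigma\asymp N^{m/2-1/4}$. This proves (i).

If $X$ is integer-valued with standard deviation $\sigma$, its standardized distribution function is constant on a subinterval of $[-1,1]$ of length $\frac12\min(1,1/\sigma)$. Therefore
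\begin{equation}\label{eq:lattice}
 \dK(X)\ge c\min(1,1/\sigma).
\end{equation}
Together with (i), this proves (iii).
\end{proof}

\section{Cumulants in full codimension}\label{sec:cum}

In this section $k=m$ and $\cP=\varnothing$. We bound the cumulants $\kappa_p$ for an arbitrary bounded function $\varphi$.

\begin{pro}\label{prop:cumulants}
For each $p\ge3$ there are $C_p,N_p$ such that, for all $N\ge N_p$ and all bounded tests,
\[
 |\kappa_p(X_N^\varphi)|\le C_p\|\varphi\|_{L^\infty}^{p-2}\Var X_N^\varphi.
\]
\end{pro}

\subsection{Clustering}
A \emph{functional at $a$} will mean $F^\psi$ with $|\psi|\le C$, or $G^\theta$ with $\|\theta\|_{\mathscr C^2}\le C$, where the form is supported in $B(a,2)$. Such an $F^\psi$ need not be stable under perturbation. However, its test can be mollified inside any fixed mixed moment.

\begin{lem}\label{lem:cluster}
Let $Y_i$ be a functional at $a_i$ for $1\le i\le p$. Let $I$ and $I'$ be sets of indices with $d(a_i,a_{i'})\ge R$ for $i\in I$ and $i'\in I'$. Then
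\[
 \Bigl|\Cov\Bigl(\prod_{i\in I}Y_i,\prod_{i\in I'}Y_i\Bigr)\Bigr|\le C(1+R)^{-A}.
\]
\end{lem}

\begin{proof}
All moments are bounded, so we may take $R$ large. Grouping coincident zeros writes each product as a finite sum of terms $HS(\Psi)$. Here $H$ is a product of functionals $G^\theta$, and
\[
 S(\Psi)=\sum_{z_1,\dots,z_r\in Z\text{ distinct}}\Psi(z_1,\dots,z_r),
\]
with $\Psi$ bounded and supported in a product of balls $B(a_i,2)$. The product of one such term for $I$ and one for $I'$ has the same form, with the tensor product of the two functions. The first two steps below therefore apply to all three expectations in the covariance.

\smallskip\noindent\emph{Separation.}
Let $\Psi^\delta$ be the restriction of $\Psi$ to $\delta$-separated tuples. By Lemma~\ref{lem:intensity}, the probability that two zeros in the balls lie within distance $\delta$ is $O(\delta^2)$. Replacing $\Psi$ by $\Psi^\delta$ thus changes each expectation by $O(\delta^c)$.

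\smallskip\noindent\emph{Mollification.}
Let $\Psi^{\delta,\rho}$ be the convolution of $\Psi^\delta$, in the chart of each variable, with a mollifier $\vartheta_\rho$ at scale $\rho\le\delta/10$. Write $\bs=\sqrt{1-\delta^2}\,\bs'+\delta\bs''$ with independent copies $\bs',\bs''$. By Lemma~\ref{lem:stable}(i), replacing $H(\bs)$ by $H(\bs')$ costs $O(\delta^c)$. Given $\bs'$, the $r$-tuples of distinct zeros of $\bs$ have the intensity \eqref{eq:KR}. By Lemma~\ref{lem:gram}, its gradient on $\delta/2$-separated tuples is at most $C\delta^{-C}(1+\|f'\|_{\mathscr C^2})^C$, where $f'$ denotes the local coefficients of $\bs'$. Moving the convolution onto this intensity gives
\[
 |\E[HS(\Psi^\delta)]-\E[HS(\Psi^{\delta,\rho})]|\le C(\delta^c+\rho\delta^{-C}).
\]

\smallskip\noindent\emph{Independence.}
For $\delta$-separated $y$, the functions $\vartheta_\rho(\cdot-y_i)$ have disjoint supports. Hence
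\[
 S(\Psi^{\delta,\rho})=\int\Psi^\delta(y)\prod_{i=1}^rF^{\vartheta_\rho(\cdot-y_i)}\,\dd y.
\]
In \eqref{eq:noise}, resample all $\xi_b$ with $b$ at distance at least $R/3$ from $\{a_i:i\in I\}$. By Lemma~\ref{lem:stable}(i), this changes $HS(\Psi^{\delta,\rho})$ for the group $I$ by $O(\rho^{-C}R^{-A'})$ in $L^2$, for every $A'$. Do the same for $I'$ with another independent copy of $\xi$. The two resulting variables are independent.

The covariance is therefore $O(\delta^c+\rho\delta^{-C}+\rho^{-C}R^{-A'})$, with exponents $c,C$ independent of $A'$. Choose $\delta$, and then $\rho$, as sufficiently negative powers of $R$. Finally, take $A'$ large.
\end{proof}

\subsection{Summation of joint cumulants}

\begin{proof}[Proof of Proposition~\ref{prop:cumulants}]
Normalize $\|\varphi\|_{L^\infty}=1$ and apply Proposition~\ref{prop:decomp}. Put $v_a=\|\psi_a\|_{L^2}+\|\theta_a\|_{\mathscr C^2}\le C$. By \eqref{eq:sumv} with $l=0$ and \eqref{eq:varH}, we have $\sum v_a^2\le C\Var X_N^\varphi$.

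By multilinearity, $\kappa_p(X_N^\varphi)$ is a sum of joint cumulants $\kappa=\kappa(Y_1,\dots,Y_p)$, where $Y_i$ is $F^{\psi_{a_i}}$ or $G^{\theta_{a_i}}$. Let $R$ be the diameter of $\{a_1,\dots,a_p\}$ and $v=\max_iv_{a_i}$. The centres split into two groups at distance at least $R/p$. A joint cumulant is a polynomial in the mixed moments that vanishes when these factor across a splitting. So Lemma~\ref{lem:cluster} gives
\begin{equation}\label{eq:cumdecay}
 |\kappa|\le C(1+R)^{-A}.
\end{equation}
We claim that also
\begin{equation}\label{eq:cumsize}
 |\kappa|\le Cv^2,\qquad\text{and}\qquad|\kappa|\le Cv^{2+c}\quad\text{if }R>4.
\end{equation}
Each product of moments in $\kappa$ equals $\E\prod_iY_i$, provided that each $Y_i$ is evaluated on a suitable one of $p$ independent copies of $\bs$. We bound these expectations.

Suppose first that some factor is of type $G$. Every such factor is $O(v)$ in every $L^q$. By \eqref{eq:moments}, a factor of type $F$ has $L^q$ norm $O(v^{2/q'})$ for $q'>q\ge2$. If there are $j\ge2$ factors of type $F$, use H\"older's inequality with $q,q'$ slightly larger than $j$. If $j\le1$, there are at least two factors of type $G$, and we take $q,q'$ close to $2$. In both cases the expectation is $O(v^{5/2})$.

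Suppose now that all factors are of type $F$. Let $\tilde Z$ be the union of the $p$ independent zero sets within $\bigcup_iB_{a_i}$. Let $u=\sum_i|\psi_{a_i}|$, so that $u\le C$ and $\|u\|_{L^2}\le Cv$. Expand the product as a sum over $(z_1,\dots,z_p)\in\tilde Z^p$. Tuples with all entries equal contribute at most $C\,\E\sum_{z\in\tilde Z}u(z)^2\le Cv^2$. They contribute nothing if $R>4$.

In any other tuple, choose an entry $z$ that maximizes $u$, and an entry $w\ne z$. Since $p\ge3$, the term is at most $Cu(z)^2u(w)$. These tuples therefore contribute at most $C\,\E[(\#\tilde Z)^pW]$, where $W=\sum_{z\ne w}u(z)^2u(w)$. By Lemma~\ref{lem:intensity} and H\"older's inequality,
\[
 \E W\le C\iint u(z)^2u(w)\,\bar d(z,w)^{2-2m}\le Cv^2\|u\|_{L^{m+1}}\le Cv^{2+2/(m+1)}.
\]
We have $W\le C(\#\tilde Z)^2$, and all moments of $\#\tilde Z$ are bounded. Hence $\E[(\#\tilde Z)^pW]\le C_\varepsilon(\E W)^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$. This proves \eqref{eq:cumsize}.

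For $R>4$, take a geometric mean of \eqref{eq:cumdecay} and \eqref{eq:cumsize}. In all cases we obtain $|\kappa|\le Cv^2(1+R)^{-2mp}$. A given centre belongs to $O((1+R)^{2m(p-1)})$ tuples of diameter at most $R$. Summation gives $|\kappa_p(X_N^\varphi)|\le C\sum_av_a^2$.
\end{proof}

\section{The range of the central limit theorem}\label{sec:CLT}

We return to the original metric. Main Theorem~\ref{main:var} and monotone convergence give
\begin{equation}\label{eq:conseq}
 \Var X_N^\varphi\le CN^{2k-m}\|\varphi\|_{L^2}^2,\qquad
 \lim_{N\to\infty}N^{m+2-2k}\Var X_N^\varphi\asymp\|\eta\|_{L^2}^2,
\end{equation}
where the limit is infinite if $\eta\notin L^2$. We also use an elementary fact: if $\Var(X_N-X_N')\le\varepsilon^2\Var X_N$ with $\varepsilon<1$, then the standardizations of $X_N$ and $X_N'$ differ by at most $2\varepsilon$ in $L^2$.

\begin{proof}[Proof of Main Theorem~\ref{main:CLT}]
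We begin with (ii). For $k<m$ it follows from \eqref{eq:uniformBE}. For $k=m$, Proposition~\ref{prop:cumulants} shows that all standardized cumulants of order at least three tend to zero, and the method of moments applies.

\smallskip\noindent\emph{Sufficiency in \textup{(i)} for $m=2$.}
Here $\varphi$ is bounded and $2m-2k=m+2-2k$. If $\eta\notin L^2$, then (ii) applies by \eqref{eq:conseq}. If $\eta\in L^2$, put $\varphi_t=e^{-t\Delta}\varphi$. Then
\[
 \limsup_{N\to\infty}\frac{\Var X_N^{\varphi-\varphi_t}}{\Var X_N^\varphi}\le C\,\frac{\|\eta-e^{-t\Delta}\eta\|_{L^2}^2}{\|\eta\|_{L^2}^2},
\]
and the right side tends to zero with $t$. The CLT for the smooth tests $\varphi_t$ therefore passes to $\varphi$.

\smallskip\noindent\emph{Sufficiency in \textup{(i)} for $m\ge3$.}
We may take $q=2m/(m-2)$. Let $T=\varepsilon N^{(m-2)/2}$ and $\varphi_N=\varphi\,1_{\{|\varphi|\le T\}}$. By \eqref{eq:conseq}, $\Var X_N^\varphi\ge cN^{2k-m-2}$, whereas
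\[
 \Var X_N^{\varphi-\varphi_N}\le CN^{2k-m-2}\varepsilon^{2-q}\int_{\{|\varphi|>T\}}|\varphi|^q\,\dd V.
\]
The last expression is $o(N^{2k-m-2})$ for fixed $\varepsilon$, and hence also for some sequence $\varepsilon=\varepsilon_N\to0$. With this choice, $N^{2m-2k}\Var X_N^{\varphi_N}/T^2\ge c\varepsilon_N^{-2}\to\infty$. So (ii) applies to $\varphi_N$, and the CLT passes to $\varphi$.

\smallskip\noindent\emph{Necessity in \textup{(i)}.}
Suppose that $2m/q>m-2$. Increasing $q$ slightly if necessary, we may assume that $q>2$. As in the planar examples of~\cite{NS1}, we arrange for one ball at the correlation scale to dominate the variance. Fix a chart and a smooth, compactly supported function $b\ge0$ on $\mathbb C^m$, not identically zero. For a rapidly increasing sequence $N_j$, put
\[
 \varphi=\sum_{j\ge1}\varphi^{(j)},\qquad\varphi^{(j)}=2^{-j}N_j^{m/q}\,b(\sqrt{N_j}\,z)\,\omega^{m-k}.
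\]
Then $\|\varphi^{(j)}\|_{L^q}\le C2^{-j}$, so $\varphi\in L^q$.

Take $N=N_j$. The statistic of $\varphi^{(j)}$ is nonnegative. Its mean and standard deviation both have order $a_j=2^{-j}N_j^{m/q+k-m}$. For the standard deviation, use \eqref{eq:varH} and the fact that $b$ is not harmonic. By \eqref{eq:conseq}, the terms with $i<j$ contribute a standard deviation $O(N_j^{k-m/2-1})$, with a constant determined by $N_1,\dots,N_{j-1}$. Since $m/q>m/2-1$, this is at most $a_j/j$ when $N_j$ is large. The terms with $i>j$ contribute at most $CN_j^{k-m/2}\sum_{i>j}2^{-i}N_i^{m/q-m/2}$. Since $q>2$, this is at most $a_j/j$ when $N_{j+1}$ is large.

Choose the $N_j$ inductively to meet both requirements. The standardization of $X_{N_j}^\varphi$ is then within $o(1)$ in $L^2$ of a variable bounded below by a fixed constant. It cannot converge to a normal law. Its variance is positive, so $\partial\bar\partial\varphi\ne0$.

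\smallskip\noindent\emph{Proof of \textup{(iii)}.}
For $\varphi=\chi_U\omega^{m-k}/(m-k)!$ we have $\eta\ne0$, because $\chi_U$ is not harmonic. For $m\ge2$, apply (i). For $m=1$, the variance diverges by Lemma~\ref{lem:jump}(ii) and \eqref{eq:varH}, so (ii) applies. The assertion about $U_N$ follows from (ii) and \eqref{eq:lattice}.
\end{proof}

\end{document}
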